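\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Cp}{\mathrm{Cap}}

\begin{document}

\title{Density exponents for unidirectionally coupled directed percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hierarchy of oriented percolation processes on $\mathbb{Z}^{d}\times\mathbb{Z}_{+}$ is considered in which an active site of level $i$ may activate the same site of level $i+1$, but not conversely. This is a spatial counterpart of a decomposable branching process. It has been predicted that, at the common critical point, level $k$ has its own density exponent, which decreases with $k$ and equals $2^{1-k}$ for $d>4$. We prove that no new exponents appear for $d=1$: the density of level $k$ has order $\rho\log^{k-1}(1/\rho)$, where $\rho$ is the density of the first level. For the sufficiently spread-out model the exponent is $2^{1-k}$ if $d\geq 6$ and $(2/3)^{k-1}$ if $d=5$. Thus the upper critical dimension of the hierarchy is six rather than four.
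\end{abstract}

\section{Introduction and main results}

We consider oriented percolation on the sites $z=(x,n)\in\mathbb{Z}^{d}\times\mathbb{Z}_{+}$ and call $n=n(z)$ the time of $z$. A bond leads from $(x,n)$ to $(x+y,n+1)$ for each $y\in\mathcal{N}$. Here $\mathcal{N}$ is either the set of the $2d$ unit vectors (the nearest-neighbour model) or the set $\{y:0<|y|\leq L\}$ (the spread-out model), and $|\cdot|$ is the maximum norm.

Every level $i=1,2,\ldots$ has its own copy of the lattice. In each copy the bonds are open with probability $p$ and the sites are marked with probability $q\in(0,1]$, all independently. Put $o=(0,0)$ and $S_{0}=\{o\}$. For $i\geq1$ let $A_{i}$ be the set of sites reached from $S_{i-1}$ by open paths of level $i$, paths of length zero included. Let $S_{i}$ consist of those sites of $A_{i}$ which are marked at level $i$. We study
\begin{equation*}
\rho_{k}(p,t)=\PP\left(A_{1}\cup\ldots\cup A_{k}\text{ contains a site of time }t\right)
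\end{equation*}
and $\rho_{k}(p,\infty)=\lim_{t\rightarrow\infty}\rho_{k}(p,t)$. Reversing time and the order of the levels shows that $\rho_{k}(p,t)$ is also the density of active sites of level $k$ at time $t$, given that all sites of all levels are active at time zero.

Let $p_{c}$ be the critical probability of a single level. The density exponents $\delta_{k}$ and $\beta_{k}$ are defined, when they exist, by
\begin{equation*}
\rho_{k}(p_{c},t)=t^{-\delta_{k}+o(1)},\ t\rightarrow\infty,\qquad
\rho_{k}(p,\infty)=(p-p_{c})^{\beta_{k}+o(1)},\ p\downarrow p_{c}.
\end{equation*}

Without space the model becomes a decomposable critical branching process with $k$ types. Its survival probability has order $t^{-2^{1-k}}$ by a theorem of Foster and Ney \cite{FN}. Its family tree was described by Vatutin \cite{Vat}; see also \cite{SLP} for recent work on such cascades.

The spatial hierarchy was introduced by T\"{a}uber, Howard and Hinrichsen \cite{THH} to explain the sequence of exponents observed in the growth model of \cite{AEHM}. It was investigated further in \cite{GHHT} and is reviewed in \cite{Hin}. In these papers the upper critical dimension is taken to be $4$, the rate equations give $\beta_{k}=2^{1-k}$, and the renormalization group gives $\beta_{2}=1/2-\epsilon/8+O(\epsilon^{2})$ in dimension $4-\epsilon$. Simulations for $d=1,2,3$ gave exponents which drop markedly from each level to the next. However, the authors of \cite{GHHT} pointed out difficulties in the loop expansion which leave the asymptotic validity of this picture in doubt. To our knowledge, no exponent with $k\geq2$ has been determined rigorously in any dimension. We settle the question for $d=1$ and, in the spread-out model, for all $d\geq5$. The predicted picture turns out to be false for $d=1$ and $d=5$ and true for $d\geq6$.

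In what follows $c$ and $C$ are positive constants which may depend on $d$, $\mathcal{N}$, $q$ and $k$, but not on $p$ or $t$. We agree that $x(1+\log(1/x))^{k-1}=0$ for $x=0$.

\begin{theorem}
\label{T_one}Let $k\geq1$, $p\geq p_{c}$ and $1\leq t\leq\infty$, and write $\rho=\rho_{1}(p,t)$. Then

1) in every dimension and for both choices of $\mathcal{N}$
\begin{equation*}
\rho_{k}(p,t)\geq c\rho\left(1+\log(1/\rho)\right)^{k-1};
\end{equation*}

2) for the nearest-neighbour model with $d=1$
\begin{equation*}
\rho_{k}(p,t)\leq C\rho\left(1+\log(1/\rho)\right)^{k-1}.
\end{equation*}
\end{theorem}

\textbf{Remark 1.} For the nearest-neighbour model with $d=1$ the probability $\rho_{1}(p_{c},t)$ lies between two negative powers of $t$ \cite{DTT}. Hence $\rho_{k}(p_{c},t)$ has exact order $\rho_{1}(p_{c},t)\log^{k-1}t$. Besides, $\log\rho_{k}/\log\rho_{1}\rightarrow1$ as $p\downarrow p_{c}$ and $t\rightarrow\infty$. Therefore
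\begin{equation*}
\delta_{k}=\delta_{1},\qquad\beta_{k}=\beta_{1}\qquad\text{for all }k,
\end{equation*}
whenever the exponents of the first level exist. The graph of $\rho(1+\log(1/\rho))$ in logarithmic coordinates has slope $1/2$ at $\rho=1/e$, and the slope approaches $1$ very slowly. This may account for the values seen in simulations.

To pass to high dimensions we need some notation. We write $z\rightarrow z^{\prime}$ if an open path of one given level leads from $z$ to $z^{\prime}$, and use the same symbol for sets of sites. For a number $t$, the event $S\rightarrow t$ means that $S$ is joined in this way to a site of time at least $t$. Set
\begin{equation*}
\pi(t)=\PP(o\rightarrow t),\qquad\tau(x,n)=\tau_{n}(x)=\PP_{p_{c}}(o\rightarrow(x,n)).
\end{equation*}
We say that \textbf{Hypothesis M} holds if $d\geq5$ and, at $p=p_{c}$ and for all $n\geq0$,
\begin{gather}
c\leq\sum_{x}\tau_{n}(x)\leq C,\qquad\max_{x}\tau_{n}(x)\leq C(n+1)^{-d/2},\label{M1}\\
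c(n+1)^{-1}\leq\pi(n)\leq C(n+1)^{-1},\label{M2}\\
\sum_{x}|x|^{r}\tau_{n}(x)\leq C_{r}n^{r/2}\quad\text{for every }r>0.\label{M3}
\end{gather}
These estimates concern a single level. They are known for the spread-out model in each dimension $d\geq5$ if $L$ is sufficiently large: see \cite{HS} for (\ref{M1}), \cite{HHS} for (\ref{M2}), and \cite{CS}, \cite{SS} for (\ref{M3}). The last estimate is needed for $d=5$ only.

\begin{theorem}
\label{T_high}Let Hypothesis M hold and $k\geq1$. Let $p\geq p_{c}$ and $t\leq\infty$ be such that $h=p-p_{c}+1/t\in(0,1/2]$. Then

1) for $d\geq7$
\begin{equation*}
ch^{2^{1-k}}\leq\rho_{k}(p,t)\leq Ch^{2^{1-k}};
\end{equation*}

2) for $d=6$
\begin{equation*}
ch^{2^{1-k}}/\log(1/h)\leq\rho_{k}(p,t)\leq Ch^{2^{1-k}};
\end{equation*}

3) for $d=5$ and any $\varepsilon>0$
\begin{equation*}
ch^{(2/3)^{k-1}}\leq\rho_{k}(p,t)\leq C_{\varepsilon}h^{(2/3)^{k-1}-\varepsilon}.
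\end{equation*}
In particular, $\delta_{k}=\beta_{k}=2^{1-k}$ for $d\geq6$ and $\delta_{k}=\beta_{k}=(2/3)^{k-1}$ for $d=5$.
\end{theorem}

\textbf{Remark 2.} For $d=5$ a single level has mean-field exponents, while the higher levels do not. The reason is that a cluster living for time $s$ has about $s^{2}$ sites, but lies in a region of diameter about $s^{1/2}$. Started from the whole of this region, the next level retains only about $s^{d/2-1}$ active sites after a further time $s$. This restriction matters precisely when $d<6$. The same threshold governs the collisions of two super-Brownian motions \cite{BEP}.

The upper bound for $d=5$ is a particular case of an inequality valid in all dimensions.

\begin{theorem}
\label{T_scale}Let $p=p_{c}$ and $a,b>0$. Suppose that $\pi(t)\leq t^{-a+o(1)}$ and that, for any $\eta>0$ and $r>0$,
\begin{equation}
\PP\left(o\rightarrow(x,n)\text{ for some }n\leq t,\ |x|>t^{b+\eta}\right)=O(t^{-r}).\label{Spread}
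\end{equation}
Put $\kappa=\max(1,db/a-1)$. Then, for each $k\geq1$,
\begin{equation*}
\rho_{k}(p_{c},t)\leq t^{-a\kappa^{1-k}+o(1)},\qquad t\rightarrow\infty.
\end{equation*}
\end{theorem}

\textbf{Remark 3.} We do not determine the exponents for $d=2,3,4$, where the exponents of a single level are not known rigorously. For $d=4$ one expects $a=1$ and $b=1/2$. If so, $\kappa=1$ and Theorem \ref{T_scale} gives $\delta_{k}=1$ for all $k$, whereas the $\epsilon$-expansion starts from $\delta_{2}=1/2$. We conjecture that $\delta_{k}=\delta_{1}$ for all $d\leq4$.

\textbf{Remark 4.} Our starting point is the method of \cite{Vat}. There the first $i$ types die out long before type $i+1$ does, and they influence it only through their total progeny. The survival probability thus arises by iterating a one-type estimate along the time scales $t^{2^{i-k}}$. On a lattice the total progeny must be replaced by a functional which depends on the position of the sites. We use a hitting probability for point 1) of Theorem \ref{T_one}, the smallest enclosing rectangle for point 2), and a capacity for Theorem \ref{T_high}.

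Several tools come from percolation theory. Lemma \ref{L_quasi} is an oriented form of Kesten's quasi-multiplicativity \cite{Kes}; related gluing arguments were used by Sakai \cite{Sak}. Powers of the logarithm similar to ours occur for arms with defects in unoriented planar percolation \cite{Nol}. Hitting probabilities of unoriented high-dimensional clusters are related to capacities in \cite{ASS} and \cite{Sch}. Lemma \ref{L_super} adapts the argument of \cite{DT}, and (\ref{Tree}) is a tree-graph inequality in the sense of \cite{AN}.

The plan of the paper is the following. Section \ref{Sec2} recalls the box-crossing property and contains three general lemmas. Section \ref{Sec3} deals with the geometry of paths for $d=1$. In Section \ref{Sec4} we follow the growth of capacity from one level to the next for $d\geq5$. Theorems \ref{T_one}--\ref{T_scale} are proved in Section \ref{Sec5}.

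\section{Auxiliary results\label{Sec2}}

We use the Harris and BK inequalities and Russo's formula as stated in \cite{Gr}. Clearly, $\rho_{k}(p,t)$ is nondecreasing in $k$, $p$ and $q$ and nonincreasing in $t$. In proving upper bounds we may therefore take $q=1$, in which case $S_{i}=A_{i}\subset A_{i+1}$.

For the nearest-neighbour model with $d=1$ only the sites with $x+n$ even are relevant, and we discard the others. Let $H_{p}(w,n)$ and $V_{p}(w,n)$ be the probabilities that an open path inside $[0,w]\times[0,n]$ crosses this rectangle from left to right and from bottom to top, respectively. The next statement is the box-crossing property of Duminil-Copin, Tassion and Teixeira \cite{DTT}.

\begin{theorem}
\label{T_box}There exist $c_{1}>0$ and integers $w_{n}$ such that, for all sufficiently large $n$,
\begin{gather*}
c_{1}\leq H_{p_{c}}(3w_{n},n)\leq H_{p_{c}}(w_{n},3n)\leq1-c_{1},\\
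c_{1}\leq V_{p_{c}}(w_{n},3n)\leq V_{p_{c}}(3w_{n},n)\leq1-c_{1}.
\end{gather*}
\end{theorem}

The dimension is arbitrary in the rest of this section.

\begin{lemma}
\label{L_thin}If $p\geq p_{c}$ and $t<\infty$, then $\rho_{k}(p,t)\leq(p/p_{c})^{t}\rho_{k}(p_{c},t)$.
\end{lemma}

\textbf{Proof.} Retain each open bond with probability $p_{c}/p$. This produces the model with parameter $p_{c}$. A path from $o$ to time $t$ uses exactly $t$ bonds, however it changes levels. One such path, selected before the thinning, is retained with probability $(p_{c}/p)^{t}$. The lemma follows.

The next statement is the lattice form of the estimate for the total progeny in \cite[Lemma 7]{Vat}.

\begin{lemma}
\label{L_total}Let Hypothesis M hold, $p=p_{c}$ and $q=1$. Then, for $k\geq1$ and $\lambda>0$,
\begin{equation*}
m_{k}(\lambda):=\EE\min(1,\lambda|A_{k}|)\leq C\lambda^{2^{-k}}.
\end{equation*}
\end{lemma}

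\textbf{Proof.} By (\ref{M1}) and (\ref{M2}), for every $n\geq1$,
\begin{equation*}
m_{1}(\lambda)\leq\pi(n)+\lambda\sum_{j<n}\sum_{x}\tau_{j}(x)\leq C/n+C\lambda n.
\end{equation*}
Taking $n=\lceil\lambda^{-1/2}\rceil$ we get $m_{1}(\lambda)\leq C\sqrt{\lambda}$ for $\lambda\leq1$, and for $\lambda>1$ this bound is trivial. Further, $A_{k}$ is the union of the level-$k$ clusters of the sites of $A_{k-1}$, and the function $\min(1,\cdot)$ is subadditive. Hence
\begin{equation*}
\EE\left[\min(1,\lambda|A_{k}|)\,\big|\,A_{k-1}\right]\leq\min\left(1,m_{1}(\lambda)|A_{k-1}|\right).
\end{equation*}
Thus $m_{k}(\lambda)\leq m_{k-1}(m_{1}(\lambda))$, and induction completes the proof.

In the following lemma we fix $t<\infty$ and consider sites of time at most $t$ only. For a finite set $S$ put $f(S)=\PP(S\rightarrow t)$, and denote by $\mathcal{C}(S)$ the set of sites reached from $S$ by open paths. Let $\mathcal{C}^{\ast}(S)$ be the set of marked sites of $\mathcal{C}(S)$.

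\begin{lemma}
\label{L_mart}For any finite $S$ and $0<y\leq q/2$
\begin{equation*}
\PP\left(f(\mathcal{C}^{\ast}(S))\geq y\right)\geq\frac{pq^{2}}{4}\min\left(1,\frac{f(S)}{y}\right).
\end{equation*}
\end{lemma}

\textbf{Proof.} We first show that
\begin{equation}
\PP\left(f(\mathcal{C}(S))\geq y\right)\geq p\min(1,f(S)/y),\qquad0<y\leq1.\label{Mart}
\end{equation}
Only the case $f(S)<y$ needs a proof. Explore $\mathcal{C}(S)$ by examining, one at a time, the bonds which start at sites already reached. Let $M_{i}$ be the conditional probability of $S\rightarrow t$ after $i$ steps. This martingale starts at $f(S)$ and, after a bounded number of steps, ends at $0$ or $1$. Each state of a bond that can increase it has probability $p$, so $M_{i+1}\leq M_{i}/p$. Stopping at the first moment when $M_{i}\geq y$, we obtain
\begin{equation*}
f(S)\leq(y/p)\,\PP(\max_{i}M_{i}\geq y).
\end{equation*}
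Let $\mathcal{C}_{i}$ be the set of sites reached after $i$ steps. An open path from $S$ to time $t$ uses only unexamined bonds after its last visit to $\mathcal{C}_{i}$. Hence $M_{i}\leq f(\mathcal{C}_{i})\leq f(\mathcal{C}(S))$, and (\ref{Mart}) follows.

Now let $A^{\ast}$ be the set of marked sites of a fixed finite set $A$. If some site of $A$ is joined to time $t$, then this site is marked with probability $q$. Therefore $\EE f(A^{\ast})\geq qf(A)$. Since $f(A^{\ast})\leq f(A)$, we have $f(A^{\ast})\geq qf(A)/2$ with probability at least $q/2$. It remains to combine this with (\ref{Mart}), applied to $2y/q$.

Lemma \ref{L_mart} is proved.

\section{Properties of the one-dimensional model\label{Sec3}}

Throughout this section $d=1$, $\mathcal{N}=\{-1,1\}$ and $p\geq p_{c}$. We regard paths as functions of time. The difference of two paths is even and changes by at most two in one step. Hence two paths cannot change their order without meeting.

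\begin{lemma}
\label{L_scales}There exist constants $K$ and $c$, positive even integers $v_{j}$ and positive integers $n_{j}$ such that, for all $j\geq1$ and $p\geq p_{c}$,
\begin{gather*}
4v_{j}\leq v_{j+1}\leq Kv_{j},\qquad n_{j}<n_{j+1}\leq Kn_{j},\\
H_{p}(6v_{j},n_{j})\geq c,\qquad V_{p}(2v_{j},3n_{j})\geq c.
\end{gather*}
\end{lemma}

\textbf{Proof.} It is sufficient to take $p=p_{c}$. A left-right crossing of $[0,2Mw_{n}]\times[0,3n]$ contains such crossings of $M$ disjoint translates of $[0,w_{n}]\times[0,3n]$. By Theorem \ref{T_box}, $H(2Mw_{n},3n)\leq(1-c_{1})^{M}$. In the same way, $V(3w_{n},3Mn)\leq(1-c_{1})^{M}$.

Let $M$ be a power of $3$ with $(1-c_{1})^{M}<c_{1}$. Comparing these bounds with $H(3w_{3n},3n)\geq c_{1}$ and $V(w_{Mn},3Mn)\geq c_{1}$, we get
\begin{equation*}
w_{3n}\leq Mw_{n},\qquad w_{Mn}>3w_{n}.
\end{equation*}
Thus, for $N_{j}=M^{2j}N_{0}$ with $N_{0}$ large, $9w_{N_{j}}\leq w_{N_{j+1}}\leq Cw_{N_{j}}$.

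Let $2v_{j}$ be $w_{N_{j}}$ rounded up to a multiple of $4$, and put $n_{j}=N_{j}+10$. Crossings of the new rectangles are obtained by prolonging those of Theorem \ref{T_box} by at most $30$ bonds. By the Markov property at the first moment when a crossing is completed, this costs a factor not smaller than $p_{c}^{30}$. The lemma is proved.

Introduce the increasing rectangles
\begin{equation*}
R_{j}=\{(x,n):|x|\leq3v_{j},\ 0\leq n<n_{j}\},\qquad j\geq1,
\end{equation*}
and the nonincreasing sequence $u_{0}=1$, $u_{j}=\PP(o\rightarrow R_{j}^{c})$. Observe that $\pi(n_{j})\leq u_{j}$.

\begin{lemma}
\label{L_quasi}There is a constant $C$ such that, for all $p\geq p_{c}$, $i,j\geq1$ and $t<\infty$,
\begin{align}
\PP(R_{i}\rightarrow t)&\leq C\pi(t)/u_{i-1},\label{Q1}\\
\PP(R_{i}\rightarrow R_{j}^{c})&\leq Cu_{j}/u_{i-1}.\label{Q2}
\end{align}
\end{lemma}

\textbf{Proof.} Fix $j\geq1$, write $v=v_{j}$ and $n=n_{j}$, and select an even integer $B\geq K+2$. Put
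\begin{equation*}
I_{l}=[(4l+1)v,(4l+3)v],\qquad J_{l}=[(4l+1)v,(4l+7)v],
\end{equation*}
so that $J_{l}$ is the convex hull of $I_{l}\cup I_{l+1}$. Let $G_{j}$ be the event that, for all $|l|\leq B+1$ and $0\leq m\leq4B$,

a) the rectangle $I_{l}\times[2mn,(2m+3)n]$ has an open crossing $\gamma_{l,m}$ from bottom to top;

b) the rectangle $J_{l}\times[2mn,(2m+1)n]$ has open crossings from left to right and from right to left.

Since $v$ is even, the translations and reflections involved preserve the lattice. Lemma \ref{L_scales} and the Harris inequality give $\PP(G_{j})\geq c$, uniformly in $j$ and $p$. Denote by $z_{l,m}$ the site of $\gamma_{l,m}$ at time $(2m+1)n$. The following three properties hold on $G_{j}$.

(i) If $i<j$ and $R_{i}\rightarrow R_{j}^{c}$, then $R_{i}\rightarrow n$. Indeed, $3v_{i}<v$, so the path starts strictly between $\gamma_{-1,0}$ and $\gamma_{0,0}$. If it meets one of them by time $n$, it can be continued along that crossing. Otherwise it can leave $R_{j}$ only by reaching time $n$.

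(ii) If $o\rightarrow R_{j}^{c}$, then $o\rightarrow z_{-1,0}$ or $o\rightarrow z_{0,0}$. This is clear if the path meets $\gamma_{-1,0}$ or $\gamma_{0,0}$ by time $n$. Otherwise it runs strictly between them from time $0$ to time $n$. The left-right crossing of $J_{-1}\times[0,n]$ then meets the path and afterwards meets $\gamma_{0,0}$.

(iii) Within the range of indices above, $z_{l,m}$ is joined to $z_{l+1,m+1}$ by an open path lying in $J_{l}$. Indeed, the left-right crossing of $J_{l}\times[(2m+2)n,(2m+3)n]$ meets $\gamma_{l,m}$ and afterwards meets $\gamma_{l+1,m+1}$. By symmetry, $z_{l,m}$ is joined to $z_{l-1,m+1}$ within $J_{l-1}$.

\textbf{Proof of (\ref{Q1}).} For $i=1$ it is sufficient to note that
\begin{equation*}
\PP(R_{1}\rightarrow t)\leq|R_{1}|\,\pi(\max(t-n_{1},0))\leq|R_{1}|\,p_{c}^{-n_{1}}\pi(t).
\end{equation*}
Let $i=j+1$, and suppose that $G_{j}$ and $\{o\rightarrow R_{j}^{c}\}$ occur. By (ii), $o\rightarrow z_{l,0}$ for some $l\in\{-1,0\}$.

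Using (iii) we construct two open paths $\eta^{-}$ and $\eta^{+}$ from $z_{l,0}$. The path $\eta^{-}$ makes $B$ moves to the left, then $B$ moves alternately to the right and to the left, and finally $2B$ moves to the right. The path $\eta^{+}$ makes the opposite moves. During the time interval $[(2B+1)n,(4B+1)n]$ we have
\begin{equation*}
\eta^{-}\leq-(4B-7)v<-3Kv,\qquad\eta^{+}\geq(4B-7)v>3Kv.
\end{equation*}
At time $T=(8B+1)n$, on the other hand, $\eta^{-}>\eta^{+}$.

Put $t_{0}=(2B+2)n$. By Lemma \ref{L_scales} the rectangle $R^{\prime}=R_{j+1}+(0,t_{0})$ lies strictly between $\eta^{-}$ and $\eta^{+}$, within the time interval just mentioned. Hence every path from $R^{\prime}$ which lasts until time $T$ meets $\eta^{-}$ or $\eta^{+}$. For $t\geq T$ this gives
\begin{equation*}
G_{j}\cap\{o\rightarrow R_{j}^{c}\}\cap\{R^{\prime}\rightarrow t+t_{0}\}\subset\{o\rightarrow t\}.
\end{equation*}
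The inclusion is true for $t<T$ as well, since $\eta^{-}$ itself reaches time $T$. The three events on the left are increasing. The Harris inequality and translation invariance now yield $cu_{j}\PP(R_{j+1}\rightarrow t)\leq\pi(t)$, as required.

\textbf{Proof of (\ref{Q2}).} If $i<j$, then (i), the Harris inequality and (\ref{Q1}) give
\begin{equation*}
\PP(R_{i}\rightarrow R_{j}^{c})\leq C\,\PP(R_{i}\rightarrow n_{j})\leq C\pi(n_{j})/u_{i-1}\leq Cu_{j}/u_{i-1}.
\end{equation*}
If $i\geq j$, it is sufficient to show that $u_{i-1}\leq Cu_{j}$. This follows from $u_{i-1}\leq u_{j-1}$ and from $p_{c}\leq\PP(R_{j}\rightarrow n_{j})\leq Cu_{j}/u_{j-1}$.

Lemma \ref{L_quasi} is proved.

\section{Growth of capacity\label{Sec4}}

In this section Hypothesis M is assumed, and $p=p_{c}$ unless another value is indicated. We set $\tau(z)=0$ for $n(z)<0$. For a finitely supported measure $\mu$ on the sites and a finite set $S$ define
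\begin{equation*}
\mathcal{E}(\mu)=\sum_{w}\left((\mu\ast\tau)(w)\right)^{2},\qquad\Cp(S)=\max_{\mu}\frac{1}{\mathcal{E}(\mu)}.
\end{equation*}
The maximum is taken over the probability measures on $S$, and $\Cp(\varnothing)=0$. By (\ref{M1}), $\Cp(\{o\})>0$. The same estimates imply
\begin{equation}
\sum_{x}(\tau_{i}\ast\tau_{j})(x)\leq C,\qquad\max_{x}(\tau_{i}\ast\tau_{j})(x)\leq C(i+j+1)^{-d/2}.\label{Conv}
\end{equation}
We shall repeatedly bound the sum of squares of a nonnegative function by the product of its sum and its maximum.

\begin{lemma}
\label{L_hit}If $t\geq1$ and all sites of a finite set $S$ have time at most $t/2$, then
\begin{equation*}
\PP(S\rightarrow t)\geq c\min(1,\Cp(S)/t).
\end{equation*}
\end{lemma}

\textbf{Proof.} Let $\mu$ be the optimal measure on $S$. Put $\varphi=\mu\ast\tau$ and $Z=\sum_{z}\mu(z)1_{\{z\rightarrow t\}}$. By (\ref{M2}), $\EE Z\geq c/t$.

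Two paths from $z$ and $z^{\prime}$ to time $t$ either are disjoint or have a first common site $w$. In the latter case the events $z\rightarrow w$, $z^{\prime}\rightarrow w$ and $w\rightarrow t$ occur disjointly. By the BK inequality,
\begin{equation*}
\EE Z^{2}\leq\pi(t/2)^{2}+\sum_{w:\,n(w)\leq t}\varphi(w)^{2}\pi(t-n(w)).
\end{equation*}
The terms with $n(w)\leq3t/4$ contribute at most $C\mathcal{E}(\mu)/t$. For $n>3t/4$ we have $\sum_{x}\varphi(x,n)^{2}\leq Ct^{-d/2}$ by (\ref{M1}). The remaining terms therefore contribute at most $Ct^{-d/2}\log(t+1)\leq Ct^{-2}$. Hence
\begin{equation*}
\PP(Z>0)\geq(\EE Z)^{2}/\EE Z^{2}\geq c/(1+t\mathcal{E}(\mu)),
\end{equation*}
which proves the lemma.

\begin{lemma}
\label{L_super}For any finite $S$, any $p>p_{c}$ and all $t$,
\begin{equation*}
\PP_{p}(S\rightarrow t)\geq1-\exp\{-c(p-p_{c})\Cp(S)\}.
\end{equation*}
\end{lemma}

\textbf{Proof.} For a finite set $D\supset S$ put
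\begin{equation*}
\Psi_{p}(D)=\sum_{(u,v)}\PP_{p}(S\rightarrow u\text{ inside }D),
\end{equation*}
the sum being taken over the bonds from $u\in D$ to $v\notin D$. Let $N$ exceed the times of all sites of $D$. Decomposing a path at its first exit from $D$, we get
\begin{equation*}
\PP_{p_{c}}(S\rightarrow m)\leq\Psi_{p_{c}}(D)\,\pi(m-N),\qquad m>N.
\end{equation*}
Let $m\rightarrow\infty$ and apply Lemma \ref{L_hit} and (\ref{M2}). This shows that, for all $p\geq p_{c}$,
\begin{equation}
\Psi_{p}(D)\geq\Psi_{p_{c}}(D)\geq c\,\Cp(S).\label{Psi}
\end{equation}

We may assume that $t$ is an integer exceeding the times of all sites of $S$. We restrict ourselves to the finitely many sites of time at most $t$ which can be reached from $S$ when all bonds are open. Let $\mathcal{D}$ be the set of those among them which are not joined to time $t$. Then $F(p):=\PP_{p}(S\rightarrow t)=1-\PP_{p}(S\subset\mathcal{D})$.

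The event $\mathcal{D}=D$ means that all bonds from $D$ to its complement are closed, and that each site outside $D$ is joined to time $t$ by a path avoiding $D$. So this event is independent of the bonds with both ends in $D$. If $\mathcal{D}=D\supset S$ and $S\rightarrow u$ inside $D$, then every bond $(u,v)$ with $v\notin D$ is pivotal for $S\rightarrow t$. Russo's formula and (\ref{Psi}) give
\begin{equation*}
F^{\prime}(p)\geq\sum_{D\supset S}\PP_{p}(\mathcal{D}=D)\Psi_{p}(D)\geq c\,\Cp(S)(1-F(p)).
\end{equation*}
Integration from $p_{c}$ to $p$ completes the proof.

We now describe the passage from one level to the next. For integers $s\geq2$ set
\begin{equation*}
\Phi(s)=\begin{cases}
s^{2}&\text{if }d\geq7,\\
s^{2}/\log s&\text{if }d=6,\\
s^{3/2}&\text{if }d=5,
\end{cases}
\end{equation*}
and observe that
\begin{equation}
\sum_{m\geq1}\min(m,s)^{2}m^{-d/2}\leq\frac{Cs^{2}}{\Phi(s)},\qquad s^{1-d/2}\leq\frac{C}{\Phi(s)}.\label{PhiEst}
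\end{equation}

\begin{lemma}
\label{L_growth}For each $\Gamma\geq1$ there is $c>0$ with the following property. Let $s\geq2$ and $\lambda\geq1$, and let $S$ be a finite set of sites of time at most $s$ such that
\begin{equation*}
\Cp(S)\geq\frac{s}{\Gamma\lambda},\qquad\PP(S\rightarrow2s)\leq\frac{\Gamma}{\lambda}.
\end{equation*}
Let $S^{\prime}$ be the set of marked sites $y$ with $2s<n(y)\leq3s$ and $S\rightarrow y$. Then
\begin{equation*}
\PP\left(\Cp(S^{\prime})\geq c\Phi(s)\right)\geq c/\lambda.
\end{equation*}
\end{lemma}

\textbf{Proof.} Constants in this proof may depend on $\Gamma$. Let $\mu$ be the optimal measure on $S$, so that $\mathcal{E}(\mu)\leq\Gamma\lambda/s$, and put $\varphi=\mu\ast\tau$. On the set $W=\{y:2s<n(y)\leq3s\}$ consider the random measure
\begin{equation*}
X(y)=s^{-1}1_{\{y\text{ is marked}\}}\sum_{z}\mu(z)1_{\{z\rightarrow y\}}.
\end{equation*}
It is supported by $S^{\prime}$. By (\ref{M1}) its total mass $Z$ satisfies $\EE Z\geq c_{2}$ for some $c_{2}>0$.

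If open paths from $z$ to $y$ and from $z^{\prime}$ to $y^{\prime}$ meet, let $u$ and $v$ be their first and last common sites. Then the five connections $z\rightarrow u$, $z^{\prime}\rightarrow u$, $u\rightarrow v$, $v\rightarrow y$ and $v\rightarrow y^{\prime}$ occur disjointly. Hence, for $y,y^{\prime}\in W$,
\begin{equation}
s^{2}\EE[X(y)X(y^{\prime})]\leq\varphi(y)\varphi(y^{\prime})+\sum_{u,v}\varphi(u)^{2}\tau(v-u)\tau(y-v)\tau(y^{\prime}-v).\label{Tree}
\end{equation}
Only sites $v$ of time at most $3s$ contribute, and the sum of $\tau(v-u)$ over these sites is at most $Cs$. Summing (\ref{Tree}) over $y$ and $y^{\prime}$, we get
\begin{equation}
\EE Z^{2}\leq C+Cs\mathcal{E}(\mu)\leq C\lambda.\label{Second}
\end{equation}

To estimate $\EE\mathcal{E}(X)$ we multiply (\ref{Tree}) by $s^{-2}\tau(w-y)\tau(w-y^{\prime})$ and sum over $y,y^{\prime}\in W$ and all $w$. The first term gives the sum of squares of the function $s^{-1}(\varphi1_{W})\ast\tau$, which vanishes at times $n\leq2s$. By (\ref{Conv}), at a time $n>2s$ this function has sum at most $C$ and maximum at most $Cn^{-d/2}$. So the first term contributes at most $Cs^{1-d/2}$.

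For the second term fix $v$ and consider the function
\begin{equation*}
w\mapsto\sum_{y\in W}\tau(y-v)\tau(w-y).
\end{equation*}
At time $n(v)+m$ it is a sum of at most $\min(m+1,s)$ translates of convolutions $\tau_{i}\ast\tau_{m-i}$. By (\ref{Conv}) and (\ref{PhiEst}), the sum of its squares over all $w$ does not exceed $Cs^{2}/\Phi(s)$. Altogether,
\begin{equation}
\EE\mathcal{E}(X)\leq Cs^{1-d/2}+Cs\mathcal{E}(\mu)/\Phi(s)\leq C\lambda/\Phi(s).\label{Energy}
\end{equation}

By the definition of capacity, $Z^{2}\leq\Cp(S^{\prime})\mathcal{E}(X)$. Besides, $\PP(Z>0)\leq\Gamma/\lambda$. The Cauchy--Schwarz inequality and (\ref{Energy}) yield
\begin{equation*}
\EE\left[Z;\Cp(S^{\prime})<\varepsilon\Phi(s)\right]\leq\left(\varepsilon\Phi(s)\,\EE\mathcal{E}(X)\,\PP(Z>0)\right)^{1/2}\leq C\sqrt{\varepsilon}.
\end{equation*}
Choose $\varepsilon$ so that the right-hand side is at most $c_{2}/2$. Then $\EE[Z;\Cp(S^{\prime})\geq\varepsilon\Phi(s)]\geq c_{2}/2$. Applying the Cauchy--Schwarz inequality once more and using (\ref{Second}), we conclude that
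\begin{equation*}
\PP\left(\Cp(S^{\prime})\geq\varepsilon\Phi(s)\right)\geq\frac{c_{2}^{2}}{4\EE Z^{2}}\geq\frac{c}{\lambda}.
\end{equation*}

Lemma \ref{L_growth} is proved.

\section{Proofs of Theorems \protect\ref{T_one}, \protect\ref{T_high} and \protect\ref{T_scale}\label{Sec5}}

\textbf{Proof of Theorem \ref{T_one}.} The constants do not depend on $t$, so we may assume that $t<\infty$. Then $\rho=\pi(t)>0$.

\textbf{Proof of 1).} Discard all sites of time greater than $t$, and let $f$ be as in Lemma \ref{L_mart}. Set
\begin{equation*}
\psi_{i}(y)=\EE\min(y,f(S_{i}))=\int_{0}^{y}\PP(f(S_{i})\geq x)\,dx.
\end{equation*}
Given $S_{i-1}$, the set $S_{i}$ is distributed as $\mathcal{C}^{\ast}(S_{i-1})$. Lemma \ref{L_mart} gives $\PP(f(S_{i})\geq x)\geq c\psi_{i-1}(x)/x$ for $x\leq q/2$. Since $\psi_{0}(y)=\rho$ for $y\geq\rho$, it follows by induction that
\begin{equation*}
\psi_{i}(y)\geq\frac{c^{i}}{i!}\,\rho\log^{i}(y/\rho),\qquad\rho\leq y\leq q/2.
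\end{equation*}
Now $\rho_{k}(p,t)\geq\EE f(S_{k-1})\geq\psi_{k-1}(q/2)$, which proves the statement if $\rho\leq q^{2}/4$. For $\rho>q^{2}/4$ it follows from $\rho_{k}(p,t)\geq\rho$.

\textbf{Proof of 2).} Take $q=1$ and put $A_{0}=\{o\}$. Define
\begin{equation*}
\sigma_{k}=\min\{i\geq1:A_{k}\subset R_{i}\},\qquad Y_{k}=u_{\sigma_{k}-1}.
\end{equation*}
If $\sigma_{k}=\infty$, we set $Y_{k}=u_{\infty}=\lim_{j}u_{j}$. This limit is the probability that the cluster of $o$ is infinite, so $u_{\infty}\leq\pi(t)$. Conditioning on $A_{k-1}$ and applying Lemma \ref{L_quasi} to level $k$, we obtain
\begin{equation}
\rho_{k}(p,t)\leq C\,\EE\min(1,\rho/Y_{k-1}),\qquad\PP(\sigma_{k}>j)\leq C\,\EE\min(1,u_{j}/Y_{k-1}).\label{Step}
\end{equation}
On the event $\sigma_{k-1}=\infty$ both minima are understood to be $1$, in agreement with $u_{\infty}\leq\min(\rho,u_{j})$.

Let $0<x\leq1$. If $u_{j}\geq x$ for all $j$, the event $Y_{k}<x$ is empty. Otherwise it coincides with the event $\sigma_{k}>j$, where $j$ is the first index with $u_{j}<x$. In both cases, by (\ref{Step}),
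\begin{equation*}
\PP(Y_{k}<x)\leq Cg_{k-1}(x),\qquad\text{where }g_{k}(x)=\EE\min(1,x/Y_{k}).
\end{equation*}
Therefore, for $0<y\leq1$,
\begin{equation*}
g_{k}(y)=\int_{0}^{1}\PP(Y_{k}<y/r)\,dr\leq y+C\int_{y}^{1}g_{k-1}(y/r)\,dr.
\end{equation*}
Since $Y_{0}=1$, we have $g_{0}(y)=y$. By induction, $g_{k}(y)\leq Cy(1+\log(1/y))^{k}$. The first inequality in (\ref{Step}) now gives the desired bound.

Theorem \ref{T_one} is proved.

\textbf{Proof of Theorem \ref{T_scale}.} We take $q=1$ and use induction on $k$. The case $k=1$ is assumed. Let $k\geq2$ and $a^{\prime}=a\kappa^{2-k}\leq a$, and denote by $T$ the supremum of the times of the sites of $A_{k-1}$. By the induction hypothesis, $\PP(T\geq s)\leq s^{-a^{\prime}+o(1)}$.

Fix a small $\eta>0$. Put $s_{i}=2^{i}\lceil t^{\eta}\rceil$ for $0\leq i\leq I$, where $I$ is the last index with $s_{I}\leq t/4$. Introduce the events
\begin{equation*}
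D_{0}=\{T<s_{0}\},\qquad D_{i}=\{s_{i-1}\leq T<s_{i}\},\quad1\leq i\leq I.
\end{equation*}
The complement of their union has probability at most $t^{-a^{\prime}+o(1)}$. Fix $i$ and write $s=s_{i}=t^{u}$. Then $\PP(D_{i})\leq t^{-ua^{\prime}+O(\eta)}$ for large $t$, the case $i=0$ included.

Let $r=(2s)^{b+\eta}$, and let $E_{i}$ be the event that $A_{k}$ contains a site $(x,2s)$ with $|x|>kr$. On $E_{i}$ there is an open path of a single level which has at most $2s$ bonds and displacement greater than $r$. It starts at one of $O(s^{d+1})$ possible sites. Since $s\geq t^{\eta}$, condition (\ref{Spread}) shows that $\PP(E_{i})$ decays faster than any power of $t$, uniformly in $i$.

Let $F_{i}$ be the event that an open path of level $k$ runs from time $s$ to time $t$ through a site $(x,2s)$ with $|x|\leq kr$. If $D_{i}$ occurs and $A_{k}$ reaches time $t$, then $E_{i}\cup F_{i}$ occurs. The event $F_{i}$ is independent of $D_{i}$. By time reversal, a given site of time $2s$ is reached from time $s$ with probability $\pi(s)$. Hence
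\begin{equation*}
\PP(F_{i})\leq(2kr+1)^{d}\pi(s)\pi(t/2)\leq t^{u(db-a)-a+O(\eta)}\leq t^{a(u\kappa-1)+O(\eta)}.
\end{equation*}
Consequently,
\begin{equation*}
\PP(D_{i}\cap F_{i})\leq t^{-ua^{\prime}+a\min(0,u\kappa-1)+O(\eta)}\leq t^{-a^{\prime}/\kappa+O(\eta)}.
\end{equation*}
The last inequality is evident for $u\geq1/\kappa$, and for $u<1/\kappa$ it follows from $a\geq a^{\prime}/\kappa$. There are $O(\log t)$ values of $i$, and $\eta$ is arbitrary. Thus $\rho_{k}(p_{c},t)\leq t^{-a^{\prime}/\kappa+o(1)}$.

Theorem \ref{T_scale} is proved.

\textbf{Proof of Theorem \ref{T_high}.} We begin with the upper bounds. Put $t^{\prime}=\lfloor1/h\rfloor\leq t$. By Lemma \ref{L_thin},
\begin{equation*}
\rho_{k}(p,t)\leq\rho_{k}(p,t^{\prime})\leq e^{1/p_{c}}\rho_{k}(p_{c},t^{\prime}).
\end{equation*}
So it is sufficient to consider $p=p_{c}$ and $q=1$. In view of (\ref{M2}) we may also assume that $k\geq2$.

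If $A_{k-1}$ reaches time $t/2$, then $|A_{k-1}|\geq t/2$. If it does not, then $A_{k}$ reaches time $t$ with conditional probability at most $|A_{k-1}|\pi(t/2)$. By Lemma \ref{L_total},
\begin{equation*}
\rho_{k}(p_{c},t)\leq m_{k-1}(2/t)+m_{k-1}(\pi(t/2))\leq Ct^{-2^{1-k}}.
\end{equation*}
This is the required bound for $d\geq6$.

Let $d=5$. By (\ref{M3}), for any $\eta>0$ and $r>0$,
\begin{equation*}
\sum_{n\leq t}\ \sum_{|x|>t^{1/2+\eta}}\tau_{n}(x)\leq C_{r}t^{1-r\eta}.
\end{equation*}
Hence Theorem \ref{T_scale} applies with $a=1$, $b=1/2$ and $\kappa=3/2$, and it gives the upper bound in 3).

We pass to the lower bounds. For a large integer $N$ put $s_{k}=N$. For $j=k-1,\ldots,1$ let $s_{j}$ be the least integer $s\geq2$ with $\Phi(s)\geq s_{j+1}$. If $N$ is large enough, then $6s_{j}\leq s_{j+1}$ for all $j<k$. Moreover,
\begin{equation}
s_{1}\leq\begin{cases}
CN^{2^{1-k}}&\text{if }d\geq7,\\
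CN^{2^{1-k}}\log N&\text{if }d=6,\\
CN^{(2/3)^{k-1}}&\text{if }d=5.
\end{cases}\label{Sone}
\end{equation}
We claim that
\begin{equation}
\rho_{k}(p_{c},N)\geq c/s_{1},\qquad\rho_{k}(p_{c}+1/N,\infty)\geq c/s_{1}.\label{Lower}
\end{equation}
For $k=1$ this follows from Lemmas \ref{L_hit} and \ref{L_super} with $S=\{o\}$.

Let $k\geq2$, and consider the first $k-1$ levels at $p=p_{c}$. Apply Lemma \ref{L_growth} to the first level with $S=\{o\}$ and $s=\lambda=s_{1}$, which is possible by (\ref{M2}). With probability at least $c/s_{1}$ we obtain a subset of $S_{1}$ whose capacity is at least $cs_{2}$ and whose sites have time at most $3s_{1}\leq s_{2}/2$.

Given this subset, apply the same lemma to the second level with $s=s_{2}$ and $\lambda=1$, and continue in this way up to level $k-1$. The levels are independent, so each of these later steps succeeds with conditional probability bounded away from zero. Thus, with probability at least $c/s_{1}$, the set $S_{k-1}$ contains a finite subset of capacity at least $cN$ whose sites have time at most $N/2$.

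Lemma \ref{L_hit}, applied to level $k$, now gives the first inequality in (\ref{Lower}). Lemma \ref{L_super} and monotonicity in $p$ give the second one.

Finally, take $N=\lceil2/h\rceil$ with $h$ small. At least one of the numbers $1/t$ and $p-p_{c}$ is not less than $h/2\geq1/N$. By monotonicity and (\ref{Lower}), $\rho_{k}(p,t)\geq c/s_{1}$, and (\ref{Sone}) yields the three lower bounds. For $h$ bounded away from zero the same argument applies with a fixed large $N$.

Theorem \ref{T_high} is proved.

\end{document}
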